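\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
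\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prst}{\mathbb{P}}
\newcommand{\mf}{\mathfrak{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Randomly forced compressible flows]{On the long time behavior of randomly forced compressible flows with isentropic or singular pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic Navier--Stokes system for a compressible fluid in a bounded domain of dimension $d=2,3$ with the no--slip condition. Breit, Feireisl and Hofmanov\'a proved that time averages of a solution generate a stationary solution if the pressure blows up at a maximal density with an exponent $\beta>3$ and the initial data are suitably controlled. We treat the isentropic pressure $a\vr^\gamma$ for all $\gamma>d/2$, and singular pressures with $\beta\ge2$, without any condition on the data beyond finite energy. Under a growth condition on the forces, which admits all bounded forces in $C^2$ domains, we prove three results. (i) The energy is ultimately bounded. (ii) Time shifts are asymptotically compact. (iii) Every dissipative martingale solution generates a stationary solution. Without noise, (i) gives a bounded absorbing set in three dimensions for all $\gamma>3/2$, in place of the classical range $\gamma>5/3$.
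\end{abstract}

\keywords{Compressible Navier--Stokes system, stochastic forcing, stationary solutions, absorbing set, interaction Morawetz estimate}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid stirred by a random force in a closed container is expected to settle into a statistical equilibrium. In mathematical terms, time averages of the law of a solution should approach the law of a stationary process. For an incompressible fluid, viscous dissipation controls the energy through Poincar\'e's inequality, and the Krylov--Bogoliubov method applies. For a compressible fluid the dissipation does not see the density, and it is not even clear that the energy stays bounded.

Let $Q\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. We consider a density $\vr$ and a velocity $\vu$ governed by
\begin{align}
&\D\vr+\Div(\vr\vu)\dt=0,\label{E1}\\
&\D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\mathbb S(\nabla\vu)\big]\dt
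=\vr\vg\dt+\sum_{k\ge1}\vr\vF_k\,\D W_k,\label{E2}\\
&\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,
\qquad \vu|_{\partial Q}=0,\label{E3}
\end{align}
where $\mu>0$, $\lambda\ge0$, and $\vg,\vF_k$ are functions of $(x,\vr,\vu)$. For the isentropic pressure $p=a\vr^\gamma$, the existence theory covers $\gamma>d/2$; see \cite{Lions,FNP} without noise and \cite{BH,Book,Smith} with noise.

The closest earlier work is that of Breit, Feireisl and Hofmanov\'a \cite{BFH}. They assume a hard sphere law $p\sim(\Ov\vr-\vr)^{-\beta}$ with $\beta>3$, so that the density is bounded. They show that a solution generates a stationary solution provided its initial energy has a fourth moment, its initial velocity lies in $W^{1,2}_0$, and its mean density stays away from $\Ov\vr$. For the isentropic law with $\gamma>3/2$, the same authors and Maslowski \cite{BFHM} constructed a stationary solution in a cube with complete slip, bounded noise coefficients and $\vg=0$. That solution is a limit of stationary approximations, and the construction gives no information on a given trajectory.

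The obstacle in the isentropic case is already present without noise. For a bounded force in three dimensions, Feireisl and Petzeltov\'a \cite{FP1} obtained a bounded absorbing set if $\gamma>5/3$; see \cite{WW} for $\gamma=5/3$ and small mass. Whether the energy stays bounded for $\gamma\le5/3$ is recorded as an open question in \cite[Section 1]{BFHM}, and we know of no later solution.

Our main result, Theorem \ref{thm:main}, contains the main theorem of \cite{BFH} and extends it in three directions.
\begin{itemize}
\item \textbf{Isentropic pressure.} All exponents $\gamma>d/2$ are admitted. In particular, we answer the above question for $3/2<\gamma\le5/3$ in $C^2$ domains, see Corollary \ref{cor:det}.
\item \textbf{Singular pressure.} The condition $\beta>3$ is replaced by $\int_0^{\Ov\vr}\sqrt p=\infty$, which means $\beta\ge2$ for a power singularity. This includes the Carnahan--Starling law \cite{CS}, for which $\beta=3$. Even for the deterministic problem, the weak compactness results known to us require $\beta>1+d/2$, see \cite{FLM,CO}.
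\item \textbf{Initial data.} Every dissipative martingale solution is admitted. No moment or regularity assumption is made.
\end{itemize}
For the isentropic law in three dimensions we allow less growth of the forces in $\vu$ than \cite{BFH} does for the hard sphere law. Section \ref{s:rem} lists what remains open.

The main new tool is Proposition \ref{p:mor}. A flow can carry a large kinetic energy with little dissipation only if its mass concentrates on sets of small capacity. We rule this out for most times by a test function which is the gradient of a semiconvex pair potential. Pair potentials of this kind come from the interaction Morawetz estimate of \cite{CKSTT}. Ours has to be switched off near the wall, and the resulting errors are absorbed by a convex function of the distance to the boundary. Such boundary weights, and the control of the normal velocity that they give, are known from the steady problem \cite{FSW,JZ}. Convexity is also used to give a sign to the inertial terms by Serre \cite{Serre} and by Hong, Peng and Zhu \cite{HPZ}. The second new ingredient is a truncation argument for the equi--integrability of a singular pressure, see Lemma \ref{l:equi}.

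The rest of the strategy is inherited. As in \cite{BFH}, we average in a space of trajectories, following It\^o and Nisio \cite{IN}. Compactness of densities rests on the effective viscous flux of Lions \cite{Lions}, the truncations of Feireisl \cite{F01}, and the damping of oscillations from \cite{FP2,F03}.

Section \ref{s:fr} contains the hypotheses and the statements. The energy bounds are proved in Section \ref{s:est} and asymptotic compactness in Section \ref{s:comp}. Stationary solutions are constructed in Section \ref{s:stat}. In Section \ref{s:rem} we show that the passage to a subsequence of averages cannot be avoided.

\section{Mathematical framework and main results}\label{s:fr}

\subsection{Pressure--density equation of state}

Let $0<\Ov\vr\le\infty$. We assume
\begin{equation}\label{p1}
p\in C[0,\Ov\vr)\cap C^1(0,\Ov\vr),\quad p(0)=0,\quad p'(\vr)\ge a\vr^{\gamma-1},\quad a>0,\ \gamma>\frac d2,
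\end{equation}
together with one of the conditions
\[
\text{(P)}\quad \Ov\vr=\infty,\ \ p(\vr)\lesssim1+\vr^\gamma;
\qquad\qquad
\text{(H)}\quad \Ov\vr<\infty,\ \ \int_0^{\Ov\vr}\sqrt{p(z)}\,\D z=\infty.
\]
In case (H) the exponent $\gamma$ can be increased at will, so $\gamma>d/2$ is no restriction. Fix $\vr_*\in(0,\Ov\vr)$ and set
\[
P(\vr)=\vr\int_{\vr_*}^\vr\frac{p(z)-p(\vr_*)}{z^2}\,\D z,\qquad
E(\vr,\vm)=\frac{|\vm|^2}{2\vr}+P(\vr),
\]
both extended as lower semicontinuous convex functions. The function $P\ge0$ differs from the usual pressure potential by an affine function, which does not affect the energy balance. We have $P(\vr)\to\infty$ as $\vr\to\Ov\vr$, and
\begin{equation}\label{PP}
\vr^\gamma\lesssim1+P\lesssim1+p;\qquad p\lesssim1+P\ \text{ in case (P)};\qquad
\lim_{\vr\to\Ov\vr}\frac Pp=0\ \text{ in case (H)}.
\end{equation}

\subsection{Driving force}

The functions $\vg,\vF_k:Q\times[0,\Ov\vr)\times\R^d\to\R^d$ are continuous, and
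\begin{equation}\label{force}
|\vg|\lesssim1+|\vu|,\qquad \vg\cdot\vu\lesssim1+|\vu|^{2\sigma},\qquad
|\vF_k|\le f_k(1+|\vu|^\sigma),\qquad\sum_kf_k^2<\infty,
\end{equation}
for some $0\le\sigma<\sigma_*$, where
\begin{equation}\label{sigma}
\sigma_*=\begin{cases}
1&\text{if (H) holds or $d=2$},\\[1mm]
1-\dfrac1{3\gamma-7/3}&\text{if (P) holds, $d=3$ and $Q$ is of class $C^2$},\\[3mm]
1-\dfrac1{3\gamma-3}&\text{if (P) holds, $d=3$ and $Q$ is only Lipschitz}.
\end{cases}
\end{equation}
The forces of \cite{BFH} grow like $|\vu|^\alpha$ with $\alpha<1$, and so satisfy \eqref{force} with $\sigma=(1+\alpha)/2<1$. Bounded forces correspond to $\sigma=1/2$. They are admitted for every $\gamma>3/2$ in the second line of \eqref{sigma}, where $\sigma_*>7/13$. Bounded noise with $\vg=0$ corresponds to $\sigma=0$ and is admitted in all cases.

The noise $W=(W_k)_{k\ge1}$ is a sequence of independent Wiener processes with $W(0)=0$. Its paths are continuous in $\mathfrak U_0=\{(v_k):\sum v_k^2/k^2<\infty\}$. Since negative times occur, we call $W$ an $(\mf_t)$-Wiener process if $W(t)-W(s)$ is $\mf_t$-measurable and independent of $\mf_s$ for $s<t$.

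\subsection{Dissipative martingale solutions}

Put $q=2\gamma/(\gamma-1)$ and $q'=2\gamma/(\gamma+1)$. As $\gamma>d/2$, the embeddings $W^{1,2}_0(Q)\subset L^q(Q)$ and $L^{q'}(Q)\subset W^{-1,2}(Q)$ are compact. We omit target spaces from the notation and extend functions by zero outside $Q$.

\begin{Definition}\label{def:sol}
Let $t_0\le0$. A \emph{dissipative martingale solution} on $[t_0,\infty)$ consists of a stochastic basis with a complete right-continuous filtration $(\mf_t)_{t\ge t_0}$, an $(\mf_t)$-Wiener process $W$, and adapted $\vr\ge0$, $\vu$, $\vm=\vr\vu$ such that the following holds almost surely.
\begin{enumerate}[(a)]
\item On bounded subintervals of $[t_0,\infty)$ we have $\vr\in C_{\rm weak}L^\gamma$, $\vm\in C_{\rm weak}L^{q'}$, $\vu\in L^2W^{1,2}_0$, the function $\int_QE(\vr,\vm)\dx$ is essentially bounded, and $p(\vr)\in L^1L^1_{\rm loc}(Q)$.
\item For $b(z)=z$ and for all $b\in C^1[0,\infty)$ with compactly supported derivative,
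\begin{equation}\label{ren}
\iint b(\vr)(\partial_t\psi+\vu\cdot\nabla\psi)\dx\dt=\iint\big(\vr b'(\vr)-b(\vr)\big)\Div\vu\;\psi\dx\dt
\end{equation}
whenever $\psi\in C^1_c((t_0,\infty)\times\Ov Q)$.
\item Equation \eqref{E2} holds in It\^o's sense after testing with any $\vphi\in C_c^1(Q)$.
\item In $\mathcal D'(t_0,\infty)$,
\begin{align*}
\D\int_QE(\vr,\vm)\dx+\int_Q\mathbb S(\nabla\vu):\nabla\vu\dx\dt
\le{}&\int_Q\vr\Big(\vg\cdot\vu+\frac12\sum_k|\vF_k|^2\Big)\dx\dt\\
&+\sum_k\Big(\int_Q\vr\vF_k\cdot\vu\dx\Big)\D W_k .
\end{align*}
\end{enumerate}
\end{Definition}

Adaptedness of $\vu$ means that $\int_{t_0}^t\vu$ is adapted. In case (H) this is the notion of solution used in \cite{BFH}, since a bounded density is strongly continuous in time \cite{DL}. By (a) and (d), the total energy has an adapted c\`adl\`ag version $\cE(t)$, finite for all $t\ge t_0$ and without upward jumps. Lower semicontinuity gives $\int_QE(\vr,\vm)(t)\dx\le\cE(t)$ for every $t$. The mass $M=\int_Q\vr\dx$ is constant in time, and Jensen's inequality yields
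\begin{equation}\label{mass}
|Q|\,P(M/|Q|)\le\cE(t_0).
\end{equation}
Thus a bound on $\cE(t_0)$ implies a bound $M\le\Ov M$ with $\Ov M<\Ov\vr|Q|$.

\subsection{Stationary solutions}

We regard $\mathbf X=[\vr,\vm,\vu,W]$ as a random element of
\[
\cT=C_{\rm weak,loc}(\R;L^\gamma)\times C_{\rm weak,loc}(\R;L^{q'})\times\big(L^2_{\rm loc}(\R;W^{1,2}_0),w\big)\times C_{\rm loc}(\R;\mathfrak U_0).
\]
To this end a solution is extended to $t<t_0$ in any measurable way, for instance with $\vr,\vm,W$ constant and $\vu=0$. The space $\cT$ is a Souslin space, so each Borel probability measure on it is tight. Countably many continuous functionals separate its points. The shift $\cS_\tau$ translates $\vr,\vm,\vu$ by $\tau$ in time and replaces $W$ by $W(\cdot+\tau)-W(\tau)$. It is continuous on $\cT$.

\begin{Definition}
An \emph{entire solution} is a random element $\mathbf X$ of $\cT$, with a filtration $(\mf_t)_{t\in\R}$, which is a dissipative martingale solution on $[t_0,\infty)$ for every $t_0\le0$. It is \emph{stationary} if its law satisfies $\cL[\cS_\tau\mathbf X]=\cL[\mathbf X]$ for all $\tau\in\R$.
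\end{Definition}

\subsection{Main results}

In the three theorems below we assume \eqref{p1}, either (P) or (H), and \eqref{force} with $\sigma<\sigma_*$.

\begin{Theorem}[Stationary solutions generated by arbitrary trajectories]\label{thm:main}
Let $\mathbf X$ be any dissipative martingale solution on $[0,\infty)$. Every sequence of times tending to infinity has a subsequence $T_n$ such that
\[
\frac1{T_n}\int_0^{T_n}\cL[\cS_t\mathbf X]\dt\to\cL[\tilde{\mathbf X}]\quad\text{narrowly on }\cT,
\]
where $\tilde{\mathbf X}$ is a stationary solution. If $M\le\Ov M<\Ov\vr|Q|$ almost surely, then the energy of $\tilde{\mathbf X}$ satisfies $\E[\tilde\cE(t)^m]\le c_m$ for all $m>0$, with $c_m$ as in Theorem \ref{thm:bound}.
\end{Theorem}

The theorem follows from the next two results.

\begin{Theorem}[Ultimate boundedness]\label{thm:bound}
Let $\Ov M<\Ov\vr|Q|$ and $m>0$. There is a constant $c_m$, depending only on $m$, $\Ov M$ and the data of \eqref{E1}--\eqref{E3}, such that every dissipative martingale solution on $[0,\infty)$ satisfies
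\begin{equation}\label{bound}
\E\big[\cE(t)^m\,\big|\,\mf_0\big]\le c_m+c_m(1+\cE(0))^m\min\Big\{1,\frac{1+\cE(0)}t\Big\}
\quad\text{on }\{M\le\Ov M\}
\end{equation}
for all $t>0$. In particular, the family $\{\cE(t)\}_{t\ge0}$ is tight for every solution.
\end{Theorem}

\begin{Theorem}[Asymptotic compactness]\label{thm:comp}
Let $\mathbf X_n$ be dissipative martingale solutions on $[-T_n,\infty)$, $T_n\to\infty$, whose initial energies $\cE_n(-T_n)$ form a tight sequence. Then a subsequence converges in law on $\cT$ to an entire solution. The convergence can be realized almost surely on one probability space, in such a way that $\vr_n$ and $E(\vr_n,\vm_n)$ converge strongly in $L^1_{\rm loc}(\R;L^1(Q))$.
\end{Theorem}

The proof of Theorem \ref{thm:bound} uses nothing about $\vg$ except the bounds \eqref{force}. It therefore has the following deterministic consequence.

\begin{Corollary}[Bounded absorbing set]\label{cor:det}
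Let $Q\subset\R^3$ be of class $C^2$, $p=a\vr^\gamma$ with $\gamma>3/2$, $\vF_k=0$, and let $\vg=\vg(t,x)$ be bounded and measurable. For every $\Ov M<\infty$ there is $\cE_\infty$ such that all solutions with $M\le\Ov M$ satisfy $\cE(t)\le\cE_\infty$ for $t\ge1+\cE(0)$.
\end{Corollary}

\section{Global in time estimates}\label{s:est}

In this section $t_0=0$ and $M\le\Ov M<\Ov\vr|Q|$ almost surely. This is no loss of generality, because conditioning on an event of $\mf_0$ preserves solutions. All implicit constants are deterministic and may depend on $\Ov M$. We write
\[
e=1+\cE,\qquad\cK=\int_Q\vr|\vu|^2\dx,\qquad\cD=\int_Q|\nabla\vu|^2\dx .
\]
By the inequalities of H\"older and Sobolev,
\begin{equation}\label{basic}
\|\vm\|_{L^1}\lesssim\sqrt e,\qquad\|\vm\|_{L^{q'}}\lesssim e,\qquad
\|\vr|\vu|^2\|_{L^{r_0}}\lesssim e\cD\quad\text{for some }r_0>1.
\end{equation}
Moreover, $\int_Q\mathbb S(\nabla\vu):\nabla\vu\dx\ge\mu\cD$ and $\int_Q\vr|\vu|^{2\sigma}\dx\lesssim e^\sigma$. Hence the energy inequality can be written as
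\begin{equation}\label{en}
\D e=c\,e^\sigma\dt+\D Y_E-\D A,\qquad\D\langle Y_E\rangle\lesssim e^{1+\sigma}\dt,\qquad\D A\ge\mu\cD\dt.
\end{equation}
Here $Y_E$ is the stochastic integral in (d), and $A$ is adapted, c\`adl\`ag and non--decreasing. Our aim is to show that $A$ grows faster than $e^\sigma$ when $e$ is large. We will use repeatedly that a continuous local martingale $Y$ starting from zero satisfies
\begin{equation}\label{doob}
\prst\big[\sup|Y|>\alpha,\ \langle Y\rangle\le\beta\big]\le\beta/\alpha^2 .
\end{equation}

\subsection{A weighted inequality}

Fix $0<s<1-d/(2\gamma)$, to be chosen small in Proposition \ref{p:mor}. Let
\[
\mathcal If=|x|^{1-s-d}*f,\qquad
\Lambda(t)=1+\sup_{x\in\R^d}\int_Q\frac{\vr(t,y)}{|x-y|^{d-2+2s}}\dy .
\]

\begin{Lemma}\label{l:weight}
We have $\int_Q\vr|\mathcal If|^2\dx\lesssim\Lambda\|f\|_{L^2(\R^d)}^2$ and $\cK\lesssim\Lambda\cD$. Furthermore,
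\begin{equation}\label{Lam}
\Lambda\lesssim1\ \text{ in case {\rm(H)}},\qquad\Lambda\lesssim e^{\frac{d-2+2s}{d(\gamma-1)}}\ \text{ in case {\rm(P)}}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $T=\sqrt\vr\,\mathcal I$. By the composition law for Riesz potentials, $TT^*$ has the kernel $c\sqrt{\vr(x)}\,|x-y|^{2-2s-d}\sqrt{\vr(y)}$. Schur's test with the weight $\sqrt\vr$ gives $\|TT^*\|\lesssim\Lambda$, which is the first claim. The second follows from $|\vu|\lesssim|x|^{1-d}*|\nabla\vu|\lesssim\mathcal I|\nabla\vu|$ in $Q$. In case (H) the density is bounded. In case (P), splitting the integral at $|x-y|=R$ gives
\[
\Lambda\lesssim1+R^{2-2s-d}M+R^{2-2s-d/\gamma}\|\vr\|_{L^\gamma},
\]
and we take $R=e^{-1/(d(\gamma-1))}$.
\end{proof}

\subsection{Random test functions}

Let $\delta(x)=\operatorname{dist}(x,\partial Q)$. In a chart where $Q$ lies above a Lipschitz graph, $\delta$ increases at a positive rate in the vertical direction. A partition of unity therefore gives a smooth field $\vn$ with $\vn\cdot\nabla\delta\ge1$ almost everywhere near $\partial Q$. For small $\ell$, the field $\vpsi_\ell=\min\{\delta,\ell\}\vn$ satisfies
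\begin{equation}\label{psi}
|\vpsi_\ell|\lesssim\ell,\qquad|\nabla\vpsi_\ell|\lesssim\one_{\delta<\ell}+\ell,\qquad\Div\vpsi_\ell\ge\one_{\delta<\ell}-c\ell .
\end{equation}

We call an adapted field $\vphi$ \emph{admissible} if, almost surely on bounded time intervals, $|\vphi|/\delta$ and $\Div\vphi$ are bounded, $\nabla\vphi\in L^\infty L^r$ for all $r<\infty$, and $\partial_t\vphi\in L^1L^q$. We then set
\[
\dot\vphi=\partial_t\vphi+\vu\cdot\nabla\vphi,\qquad
\D Y_{\vphi}=\sum_k\Big(\int_Q\vr\vF_k\cdot\vphi\dx\Big)\D W_k ,
\]
so that $\D\langle Y_{\vphi}\rangle\lesssim\|\vphi\|_{L^\infty}^2\,e\dt$.

\begin{Lemma}\label{l:test}
For an admissible $\vphi$, almost surely for all $t_1<t_2$,
\begin{equation}\label{test}
\begin{split}
\int_{t_1}^{t_2}\!\!\int_Q\big(p(\vr)\Div\vphi+\vr\vu\cdot\dot\vphi\big)\dx\dt
={}&\Big[\int_Q\vm\cdot\vphi\dx-Y_{\vphi}\Big]_{t_1}^{t_2}\\
&+\int_{t_1}^{t_2}\!\!\int_Q\big(\mathbb S(\nabla\vu):\nabla\vphi-\vr\vg\cdot\vphi\big)\dx\dt .
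\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
Suppose first that $\vphi$ is supported in a fixed compact subset of $Q$. Its spatial mollification has absolutely continuous paths in $W^{3,2}_0(Q')$ for some $Q'\Subset Q$, and $\vm$ is a continuous semimartingale in the dual space. For the mollified field, \eqref{test} is thus It\^o's product rule. The mollification is removed by \eqref{basic} and dominated convergence, the stochastic integrals converging in probability.

Apply this to $\min\{(\delta-1/j)_+,\ell\}\vn$ with a small fixed $\ell$, and let $j\to\infty$. Fatou's lemma shows that $p(\vr)$ is integrable up to $\partial Q$. For a general $\vphi$, use $\zeta_j\vphi$ with $\zeta_j=\min\{(j\delta-1)_+,1\}$. The error $\vphi\otimes\nabla\zeta_j$ is bounded and tends to zero pointwise, so we may let $j\to\infty$.
\end{proof}

\subsection{Pressure estimates}

Let $\eta_\ep$ be a radial mollifier supported in $\{|z|\le\ep\}$, and let $\Gamma$ be the fundamental solution of $\Delta$. By Newton's theorem, the kernel $\vK_\ep=\nabla(\Gamma-\eta_\ep*\Gamma)$ vanishes for $|z|\ge\ep$, and $|\vK_\ep|\lesssim|z|^{1-d}$, $|\nabla\vK_\ep|\lesssim|z|^{-d}$.

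Let $\zeta\in C_c^\infty(Q)$, let $\ep\le1$ be smaller than the distance from $\operatorname{supp}\zeta$ to $\partial Q$, and let $b\in C^1[0,\infty)$ have compactly supported derivative. By \eqref{ren},
\begin{equation}\label{zb}
\partial_t(\zeta b(\vr))+\Div(\zeta b(\vr)\vu)=h,\qquad\|h\|_{L^2}\lesssim\sqrt{\cD},
\end{equation}
where $h=b(\vr)\vu\cdot\nabla\zeta+\zeta(b(\vr)-\vr b'(\vr))\Div\vu$. Using the weakly continuous version of $\zeta b(\vr)$, we define
\[
\vphi_\ep=\vK_\ep*(\zeta b(\vr)),\qquad\text{so that}\qquad
|\vphi_\ep|\lesssim\ep,\quad\Div\vphi_\ep=\zeta b(\vr)-\eta_\ep*(\zeta b(\vr)).
\]
This field is admissible by \eqref{zb} and the Calder\'on--Zygmund inequality. Finally, put $\nu=2\mu(d-1)/d+\lambda$ and
\begin{gather*}
G=p(\vr)-\nu\Div\vu,\qquad
\mathcal R_\ep(t_1,t_2)=\int_{t_1}^{t_2}\!\!\int_QG\,\big(\zeta b(\vr)-\eta_\ep*(\zeta b(\vr))\big)\dx\dt,\\
\mathcal J(t_1,t_2)=(1+t_2-t_1)\sup_{[t_1,t_2]}\sqrt e+\int_{t_1}^{t_2}\sqrt{e\Lambda\cD}\dt .
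\end{gather*}

\begin{Lemma}\label{l:flux}
With constants depending on $\zeta$ and $\sup(|b(z)|+|zb'(z)|)$, but not on $\ep$,
\begin{equation}\label{flux}
\int_Q\vr|\vu||\dot\vphi_\ep|\dx\lesssim\ep^s\sqrt{e\Lambda\cD},\qquad
|\mathcal R_\ep(t_1,t_2)|\lesssim\ep^s\mathcal J(t_1,t_2)+\big|[Y_{\vphi_\ep}]_{t_1}^{t_2}\big| .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{zb},
\[
\dot\vphi_\ep(x)=\vK_\ep*h(x)+\int\big((\vu(x)-\vu(x-z))\cdot\nabla\big)\vK_\ep(z)\,(\zeta b(\vr))(x-z)\,\D z .
\]
The first term is bounded by $c\,\ep^s\mathcal I|h|$. The second is bounded by a multiple of
\[
\ep^s\int_0^1\!\!\int|\nabla\vu(x-\tau z)|\,|z|^{1-s-d}\,\D z\,\D\tau=\ep^s\int_0^1\tau^{s-1}\,\D\tau\;\mathcal I|\nabla\vu|(x).
\]
The first estimate now follows from Lemma \ref{l:weight} and the Cauchy--Schwarz inequality. Since $\vphi_\ep$ is a compactly supported gradient, $\int_Q\mathbb S(\nabla\vu):\nabla\vphi_\ep\dx=\nu\int_Q\Div\vu\,\Div\vphi_\ep\dx$. The second estimate therefore follows from \eqref{test}.
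\end{proof}

\begin{Lemma}\label{l:press}
There is an admissible field $\vphi_*$ with $|\vphi_*|\lesssim1$ such that
\[
\int_{t_1}^{t_2}\!\!\int_Qp(\vr)\dx\dt\lesssim\mathcal J(t_1,t_2)+\big|[Y_{\vphi_*}]_{t_1}^{t_2}\big| .
\]
\end{Lemma}

\begin{proof}
Choose $\Ov M/|Q|<\vr_1<\vr_2<\Ov\vr$ and $0\le b\le1$ with $b=0$ on $[0,\vr_1]$ and $b=1$ on $[\vr_2,\infty)$. Then $\int_Qb(\vr)\dx\le\Ov M/\vr_1=(1-3c_0)|Q|$ with $0<c_0<1/3$. Take $\ell$ small and $0\le\zeta\le1$ with $\zeta=1$ on $\{\delta\ge\ell\}$. For $\ell$ small enough,
\[
b_\zeta:=\frac{\int_Q\zeta b(\vr)\dx}{\int_Q\zeta\dx}\le1-2c_0,\qquad\Div\vpsi_\ell\ge\one_{\delta<\ell}-c_0 .
\]
Let $\mathcal B$ be the Bogovskii operator. It is a linear right inverse of $\Div$ which maps functions in $C_c^\infty(Q)$ with zero mean to $C_c^\infty(Q)$ and satisfies $\|\mathcal Bf\|_{W^{3,2}}\lesssim\|f\|_{W^{2,2}}$, see \cite[Section III.3]{Galdi}. With $\ep$ fixed, set
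\[
\vphi_*=\vphi_\ep+\vphi^1,\qquad\vphi^1=\mathcal B\big[\eta_\ep*(\zeta b(\vr))-\zeta b_\zeta\big]+\vpsi_\ell .
\]
Then $\Div\vphi_*=\zeta(b(\vr)-b_\zeta)+\Div\vpsi_\ell$ is bounded, and it is at least $c_0$ on $\{\vr\ge\vr_2\}$. Hence $p(\vr)\Div\vphi_*\ge c_0p(\vr)-c$.

The field $\vphi^1$ is uniformly Lipschitz, and $|\partial_t\vphi^1|\lesssim\sqrt\cD$ by \eqref{zb}. Lemma \ref{l:weight} gives
\[
\int_Q\vr|\vu||\dot\vphi^1|\dx\lesssim\sqrt{e\cD}+\cK\lesssim\sqrt{e\Lambda\cD}.
\]
As $\|\nabla\vphi_*\|_{L^2}\lesssim1$, the claim follows from \eqref{test} and \eqref{flux}.
\end{proof}

\subsection{An interaction estimate}

For $d=3$ and $\gamma\le5/3$, the bound \eqref{Lam} is too weak to handle a bounded force. We now improve it on average in time.

\begin{Proposition}\label{p:mor}
Let $\sigma_2<\sigma_*$. The parameter $s$ can be chosen so that for every large $N$ there is an admissible field $\vphi_N$, $|\vphi_N|\lesssim1$, with the following property. Almost surely, if
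\begin{equation}\label{morhyp}
\sup_{[t,t+1]}e\le N,\qquad\int_t^{t+1}\cD\le N,\qquad\big|[Y_{\vphi_N}]_t^{t+1}\big|\le N,
\end{equation}
then $\int_t^{t+1}\Lambda\lesssim N^{1-\sigma_2}$. The constants do not depend on $N$.
\end{Proposition}

\begin{proof}
In the first and third cases of \eqref{sigma} the claim follows from \eqref{Lam}, with $\vphi_N=0$. So let $d=3$, let (P) hold and let $Q$ be of class $C^2$. Put
\[
\kappa=3\gamma-\frac73,\qquad R=N^{-1/\kappa},\qquad\ell=R^{2/3}.
\]

\emph{Step 1: A semiconvex pair potential.} Let $\hat\delta\in C^2(\Ov Q)$ be positive in $Q$ and equal to $\delta$ near $\partial Q$. Take $N$ so large that $\ell\le1/16$, $\hat\delta=\delta$ on $\{\delta<4\ell\}$ and $\hat\delta\ge4\ell$ elsewhere. Fix smooth functions $\chi,\omega$ on $[0,\infty)$ such that
\begin{gather*}
0\le\chi\le1,\qquad\chi=0\text{ on }[0,1],\qquad\chi=1\text{ on }[2,\infty),\\
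\omega(0)=\omega'(0)=0,\qquad\omega''\ge0,\qquad\omega''=1\text{ on }[0,3],\qquad\omega''=0\text{ on }[4,\infty).
\end{gather*}
Define $\chi_\ell=\chi(\hat\delta/\ell)$, $H=\ell\,\omega(\hat\delta/\ell)$, $k(z)=-\ell\,(1-|z|/\sqrt\ell)_+^3$, and
\[
\Phi(x,y)=\chi_\ell(x)\chi_\ell(y)k(x-y)+B\big(H(x)+H(y)\big),
\]
with a constant $B$ to be chosen. Direct computation gives, for $z\ne0$,
\begin{gather}
|k|\le\ell,\quad|\nabla k|\le3\sqrt\ell,\quad|\nabla^2k|\lesssim\frac{\sqrt\ell}{|z|},\quad
\nabla^2k\ge-6\,\mathbb I,\quad\Delta k\ge\frac{\sqrt\ell}{|z|}\one_{|z|<\ell}-6,\label{kk}\\
|\nabla H|\lesssim\min\{1,\delta/\ell\},\qquad|\nabla^2H|\lesssim\ell^{-1},\qquad
\nabla^2H\ge\ell^{-1}\one_{\delta<3\ell}\nabla\delta\otimes\nabla\delta-c\,\mathbb I.\label{HH}
\end{gather}
For $\xi,\xi'\in\R^3$ let $n=\one_{\delta(x)<3\ell}|\xi\cdot\nabla\delta(x)|$ and $n'=\one_{\delta(y)<3\ell}|\xi'\cdot\nabla\delta(y)|$. Then
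\[
|\xi\cdot\nabla\chi_\ell(x)|\lesssim n/\ell,\qquad|\xi\cdot\nabla^2\chi_\ell(x)\xi|\lesssim n^2/\ell^2+|\xi|^2/\ell,
\]
and likewise at $y$. Differentiate $\chi_\ell(x)\chi_\ell(y)k(x-y)$ twice in the direction $(\xi,\xi')$. By \eqref{kk}, the terms in which a derivative falls on $\chi_\ell$ are bounded by a multiple of
\[
\frac{(|\xi|+|\xi'|)(n+n')}{\sqrt\ell}+\frac{(n+n')^2}\ell+|\xi|^2+|\xi'|^2\lesssim\frac{n^2+n'^2}\ell+|\xi|^2+|\xi'|^2 .
\]
In view of \eqref{HH}, we can fix $B$ independently of $N$ so that, for $x\ne y$,
\begin{equation}\label{hess}
(\xi,\xi')\cdot\nabla^2\Phi\,(\xi,\xi')\ge\chi_\ell(x)\chi_\ell(y)\,(\xi-\xi')\cdot\nabla^2k(x-y)(\xi-\xi')-c(|\xi|^2+|\xi'|^2).
\end{equation}
In particular, $\nabla^2\Phi\ge-c\,\mathbb I$ on $\R^6$.

\emph{Step 2: The test function.} Set
\[
\vphi_N(x)=\nabla H(x)+\int_Q\nabla_x\Phi(x,y)\vr(y)\dy .
\]
Then $|\vphi_N|\lesssim1$, and $\vphi_N=(1+BM)\nabla H$ on $\{\delta<\ell\}$. Moreover,
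\[
|\nabla\vphi_N|\lesssim\ell^{-1}+|x|^{-1}*\vr,\qquad
\partial_t\vphi_N(x)=\int_Q(\vm(y)\cdot\nabla_y)\nabla_x\Phi(x,y)\dy .
\]
The second formula is the continuity equation tested with $y\mapsto\int\psi(x)\nabla_x\Phi(x,y)\dx$, $\psi\in C_c^\infty(Q)$. Since $\gamma>3/2$, convolution with $|x|^{-1}$ maps $L^\gamma(Q)$ to $L^\infty(Q)$ and $L^{q'}(Q)$ to $L^q(Q)$. Thus $\vphi_N$ is admissible. The same convolution maps $L^1(Q)$ to $L^2(Q)$, so $\|\nabla\vphi_N\|_{L^2}\lesssim\ell^{-1}\le\sqrt N$.

Write $U=(\vu(x),\vu(y))\in\R^6$. The symmetry of $\Phi$, \eqref{HH} and \eqref{hess} give
\[
\int_Q\vr\vu\cdot\dot\vphi_N\dx=\int_Q\vr\,\vu\cdot\nabla^2H\,\vu\dx+\frac12\int_Q\!\int_Q\vr(x)\vr(y)\,U\cdot\nabla^2\Phi\,U\dx\dy\ge-c\,\cK .
\]
Taking $\xi'=0$ in \eqref{hess} and summing over a basis of vectors $\xi$, we also find $\Div\vphi_N\ge V-c$, where
\[
V(x)=\frac{\one_{\delta(x)<3\ell}}\ell+\sqrt\ell\,\chi_\ell(x)\int_{|x-y|<\ell}\frac{\chi_\ell(y)\vr(y)}{|x-y|}\dy .
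\]
Let $\mathcal G=\int_Qp(\vr)V\dx$. In case (P) we have $\cK+\int_Qp(\vr)\dx\lesssim e$. Hence \eqref{test} and \eqref{morhyp} yield
\begin{equation}\label{GG}
\int_t^{t+1}\mathcal G\lesssim N .
\end{equation}

\emph{Step 3: The mass of small balls.} Fix a time, and let $M_r$ be the mass in a ball of radius $r\le R$. By H\"older's inequality, the integral of $p(\vr)$ over this ball is at least $cM_r^\gamma r^{3-3\gamma}$. As $R\le\ell/4$, the part of the ball in $Q$ lies in $\{\delta<3\ell\}$ or in $\{\delta>2\ell\}$. Accordingly,
\[
M_r^\gamma r^{3-3\gamma}\lesssim\ell\,\mathcal G=\frac{\mathcal G}NR^{3-3\gamma}
\qquad\text{or}\qquad
M_r^{\gamma+1}r^{2-3\gamma}\lesssim\frac{\mathcal G}{\sqrt\ell}=\frac{\mathcal G}NR^{2-3\gamma}.
\]
In both cases,
\[
M_r\lesssim\Big(1+\frac{\mathcal G}N\Big)\Big(\frac rR\Big)^\vartheta,\qquad
\vartheta=\min\Big\{3-\frac3\gamma,\frac{3\gamma-2}{\gamma+1}\Big\}.
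\]
Note that $\vartheta>1$ because $\gamma>3/2$. Choose $s$ so small that $1+2s<\vartheta$ and $(1+2s)/\kappa\le1-\sigma_2$. Summation over the radii $2^{-j}R$ gives
\[
\Lambda\lesssim R^{-1-2s}(1+\mathcal G/N)\le N^{1-\sigma_2}(1+\mathcal G/N),
\]
and the claim follows from \eqref{GG}.
\end{proof}

\subsection{Dissipation at high energy}

From now on we fix exponents such that
\[
\sigma<1-r<\sigma_1<\sigma_2<\sigma_* .
\]

\begin{Proposition}\label{p:diss}
Let $N$ be large and $t\ge0$. On the event $\{N/4\le e(t)\le N/2\}$,
\[
\prst\Big[\sup_{[t,t+1]}e\le N,\ \ A(t+1)-A(t)\ge N^{\sigma_1}\ \Big|\ \mf_t\Big]\ge\frac12 .
\]
\end{Proposition}

\begin{proof}
Let $\tau$ be the minimum of $t+1$ and the first time after $t$ at which $e\ge N$. On $[t,\tau]$, the quadratic variations of $Y_E$, $Y_{\vphi_*}$, $Y_{\vphi_N}$ are at most $cN^{1+\sigma}$, $cN$, $cN$. By \eqref{doob}, the following holds with conditional probability at least $1/2$ if $N$ is large: throughout $[t,\tau]$, these processes differ from their values at $t$ by at most $N/16$, $N^{3/4}$, $N$, respectively. We argue on this event.

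By \eqref{en}, $e\le N/2+cN^\sigma+N/16<N$ on $[t,\tau]$, so $\tau=t+1$. Suppose that $A(t+1)-A(t)<N^{\sigma_1}$. Then \eqref{en} gives $e\ge N/8$ on $[t,t+1]$ and $\int_t^{t+1}\cD\lesssim N^{\sigma_1}$. In particular, \eqref{morhyp} holds. For almost all times,
\[
e\lesssim1+\cK+\int_Qp(\vr)\dx,\qquad\cK\lesssim\sqrt{e\Lambda\cD}.
\]
Lemma \ref{l:press} and Proposition \ref{p:mor} therefore imply
\[
\frac N8\le\int_t^{t+1}e\lesssim N^{3/4}+\Big(N\int_t^{t+1}\Lambda\int_t^{t+1}\cD\Big)^{1/2}\lesssim N^{3/4}+N^{1-(\sigma_2-\sigma_1)/2}.
\]
This is impossible for large $N$.
\end{proof}

\subsection{Higher energy moments}

We are ready to prove Theorem \ref{thm:bound}. Let $X=e^r\ge1$. As $0<r<1$, the second order terms and the jump corrections in It\^o's formula are non--positive. Since $r-1+\sigma<0$, we get from \eqref{en}
\begin{equation}\label{XX}
\D X\le C_0\dt+\D Y-r\,e(t-)^{r-1}\D A,\qquad\D Y=re^{r-1}\D Y_E .
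\end{equation}
Here $\D\langle Y\rangle\lesssim e^{2r-1+\sigma}\dt\le X^{2\theta}\dt$ for some $0<\theta<1/2$. Localization and the inequalities of Burkholder--Davis--Gundy and Young give, for every $n\ge2$,
\begin{equation}\label{sup}
\E\Big[\sup_{[t,t+1]}X^n\,\Big|\,\mf_t\Big]\lesssim X(t)^n,\qquad
\E\big[|Y(t+1)-Y(t)|^n\,\big|\,\mf_t\big]\lesssim X(t)^{n\theta}.
\end{equation}

For integers $k\ge0$ write $X_k=X(k)$, $Z_k=r\int_{(k,k+1]}e(t-)^{r-1}\D A$, and
\[
\xi_k=C_0+Y(k+1)-Y(k)-\min\{Z_k,2C_0+4\}.
\]
Then $X_{k+1}\le X_k+\xi_k$. On the event in Proposition \ref{p:diss} we have $Z_k\ge rN^{r-1+\sigma_1}$, which tends to infinity with $N$. Using dyadic values of $N$, we find $x_0$ such that
\begin{equation}\label{drift}
\E[\xi_k\,|\,\mf_k]\le-2\quad\text{on }\{X_k>x_0\}.
\end{equation}

It remains to turn this drift into a bound that is uniform in time. We use a last exit decomposition, in the spirit of Hajek \cite{Hajek} and Pemantle and Rosenthal \cite{PR}. Let $b=m/r$ and let $n\ge b+2$ be an integer. For $j\ge0$ and $y=X_k+j$, the binomial formula, \eqref{sup} and \eqref{drift} give, on $\{X_k>x_0\}$,
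\[
\E[(X_{k+1}+j+1)^n\,|\,\mf_k]\le y^n-ny^{n-1}+c\sum_{i=2}^ny^{n-i}X_k^{i\theta}\le y^n-y^{n-1}\big(n-cX_k^{2\theta-1}\big).
\]
This is at most $y^n$ if $X_k>x_n$, for a suitable constant $x_n\ge x_0$. Let
\[
\Omega_{i,k}=\{X_i>x_n,\dots,X_{k-1}>x_n\}\quad(i<k),\qquad\Omega_{k,k}=\Omega .
\]
Iteration and Jensen's inequality yield
\begin{equation}\label{exc}
\E\big[(X_k+k-i)^\alpha\one_{\Omega_{i,k}}\,\big|\,\mf_i\big]\le X_i^\alpha\qquad\text{for }0<\alpha\le n .
\end{equation}
The events $\Omega_{0,k}$ and $\{X_{i-1}\le x_n\}\cap\Omega_{i,k}$, $1\le i\le k$, cover $\Omega$. On the first we use \eqref{exc} with $\alpha=b$ and $\alpha=b+1$. On the others we use $\alpha=n$, the inequality $(X_k+k-i)^n\ge X_k^b(1+k-i)^2$, and $\E[X_i^n|\mf_{i-1}]\lesssim X_{i-1}^n$. The result is
\[
\E[X_k^b\,|\,\mf_0]\le\min\Big\{X_0^b,\frac{X_0^{b+1}}k\Big\}+c\,x_n^n\sum_{i=1}^k\frac1{(1+k-i)^2}.
\]
Since $X^b=e^m$ and $X_0\le e(0)$, this gives \eqref{bound} at integer times, and \eqref{sup} covers the remaining times. For an arbitrary solution, tightness follows by applying \eqref{bound} on $\{\cE(0)\le L\}$, where the mass is controlled by \eqref{mass}, and letting $L\to\infty$. Theorem \ref{thm:bound} is proved.

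In the setting of Corollary \ref{cor:det} we have $Y=0$, and \eqref{drift} says that $X_{k+1}\le X_k-2$ whenever $X_k>x_0$. So $X_k\le x_0$ for some $k\le X_0/2$. By \eqref{XX}, $X\le x_0+2C_0$ at all later times. This proves the corollary.

\section{Asymptotic compactness}\label{s:comp}

This section contains the proof of Theorem \ref{thm:comp}.

\subsection{Global energy estimate}

Fix an integer $J$, put $I=[-J,J]$, and consider only those $n$ for which $T_n>J+1$. The symbol $\Theta_n$ stands for a tight sequence of non--negative random variables, which may change from line to line. When proving tightness or convergence in probability, we may discard an initial event of small probability. Thus we may assume that $\cE_n(-T_n)$ is uniformly bounded, and then $M\le\Ov M<\Ov\vr|Q|$ by \eqref{mass}.

By Theorem \ref{thm:bound}, the sequence $e_n(-J)$ is tight. Using in turn \eqref{sup}, \eqref{en}, \eqref{Lam} and Lemma \ref{l:press}, together with \eqref{doob}, we obtain
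\begin{equation}\label{t1}
\sup_Ie_n+\int_I\cD_n\dt+\sup_I\Lambda_n+\int_I\!\int_Qp(\vr_n)\dx\dt\le\Theta_n .
\end{equation}
The martingale in \eqref{flux} has quadratic variation at most $\ep^2\Theta_n$. Summing \eqref{doob} over $\ep=2^{-j}$, we get for each fixed $\zeta$ and $b$
\begin{equation}\label{t2}
\sup_j\,\sup_{t\in I}\,2^{js/2}\big|\mathcal R_{2^{-j},n}(-J,t)\big|\le\Theta_n ,
\end{equation}
where $j$ ranges over the integers for which $\vphi_{2^{-j}}$ is defined.

\subsection{Equi--integrability of the pressure}

\begin{Lemma}\label{l:equi}
Let $Q'\Subset Q$. Then
\[
\int_I\!\int_{Q'}p(\vr_n)\one_{p(\vr_n)>L}\dx\dt\to0\quad\text{as }L\to\infty
\]
in probability, uniformly in $n$. In case {\rm(P)} the same holds with $Q'=Q$.
\end{Lemma}

\begin{proof}
We drop the index $n$ from the solutions.

\emph{Case} (P). Take $0\le\zeta\le1$ with $\zeta=1$ on $Q'$, and $b(z)=\chi(z/L)$ with $\chi$ as in the proof of Proposition \ref{p:mor}. Then $|b|+|zb'|$ is bounded independently of $L$, and $\int_Qb(\vr)\dx\le\Ov M/L$. Lemma \ref{l:flux} gives
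\[
\int_I\!\int_Q\zeta p(\vr)\one_{\vr\ge2L}\dx\dt\le\big(\ep^s+\ep^{-d}L^{-1}+L^{-1/2}\big)\Theta_n+c\big|[Y_{\vphi_\ep}]_{-J}^J\big| .
\]
With $\ep=L^{-1/(2d)}$, the right--hand side tends to zero in probability by \eqref{doob}. Near the boundary we use \eqref{test} with $\vpsi_\ell$. By \eqref{psi},
\[
\int_I\!\int_{\delta<\ell}p(\vr)\dx\dt\lesssim\ell\,\Theta_n+\int_I\!\int_{\delta<\ell}\big(\vr|\vu|^2+|\nabla\vu|\big)\dx\dt+\big|[Y_{\vpsi_\ell}]_{-J}^J\big| .
\]
By \eqref{basic} and \eqref{doob}, this tends to zero in probability as $\ell\to0$, uniformly in $n$.

\emph{Case} (H). As $J$ is arbitrary, it suffices to treat the integral weighted by a function $\zeta\in C_c^\infty((-J,J)\times Q'')$, $0\le\zeta\le1$, where $Q''\Subset Q$ is open. Fix $\ep<\operatorname{dist}(Q'',\partial Q)$. The density is bounded, so
\[
\mathbf Z(t)=\sum_k\int_{-J}^t\vr\vF_k\,\D W_k
\]
is a local martingale in $L^2(Q)$, and $\sup_I(\|\mathbf Z\|_{L^2}+\|\vm\|_{L^2})\le\Theta_n$. Convolve the momentum equation with $\vK_\ep$ and sum over the components. In $Q''$ this gives
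\[
w(t):=\int_{-J}^t\big(p(\vr)-f\big)\,\D\tau=\sum_iK^i_\ep*\big(Z_i(t)-m_i(t)+m_i(-J)\big),
\]
where
\[
f=\eta_\ep*p(\vr)-\sum_{i,j}\partial_jK^i_\ep*\big(\vr u_iu_j-\mathbb S_{ij}\big)+\sum_iK_\ep^i*(\vr g_i).
\]
Convolution with $\vK_\ep$ maps $L^2$ to $W^{1,2}$, and $W^{1,2}_0\subset L^4$. Hence \eqref{t1} implies
\[
\sup_I\|w\|_{W^{1,2}(Q'')}+\int_I\|f\|_{L^2(Q'')}\dt\le\Theta_n .
\]
Let $v(x)=\int_I(p(\vr)+|f|)(t,x)\dt$. Then $|w(t,x)|\le v(x)\le w(J,x)+2\int_I|f|\dt$. Consequently, for $L\ge1$,
\begin{equation}\label{H1}
\int_I\!\int_{Q''}p(\vr)\one_{|w|\ge L}\dx\dt\le\int_{v\ge L}v\dx\le\frac{\|v\|_{L^2(Q'')}^2}L\le\frac{\Theta_n}L .
\end{equation}

On the set $\{|w|<L\}$ we use the renormalized equation. Choose $\vr_1<\Ov\vr$ such that $P\ge L^8$ on $[\vr_1,\Ov\vr)$. Since $\int_{\vr_1}^{\Ov\vr}\sqrt p=\infty$, there are $\vr_2\in(\vr_1,\Ov\vr)$ and $b\in C^1$ with
\[
0\le b\le1,\qquad b=0\text{ on }[0,\vr_1],\qquad b=1\text{ on }[\vr_2,\infty),\qquad|b'|\le L^{-2}\sqrt p .
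\]
It follows that
\begin{equation}\label{H2}
\sup_I\|b(\vr)\|_{L^4}+\|\vr b'(\vr)\|_{L^2(I\times Q)}\le L^{-2}\Theta_n .
\end{equation}
Let $w_L=\max\{-L,\min\{w,L\}\}$. This function is bounded, $\nabla w_L\in L^\infty L^2$, and $\partial_tw_L=(p(\vr)-f)\one_{|w|<L}\in L^1$. After mollification we may therefore take $\psi=\zeta w_L$ in \eqref{ren}. We obtain
\begin{align*}
\iint\zeta b(\vr)p(\vr)\one_{|w|<L}={}&\iint b(\vr)\Big(\zeta f\one_{|w|<L}-w_L(\partial_t\zeta+\vu\cdot\nabla\zeta)-\zeta\vu\cdot\nabla w_L\Big)\\
&+\iint\zeta w_L\big(\vr b'(\vr)-b(\vr)\big)\Div\vu .
\end{align*}
By \eqref{H2} and H\"older's inequality, each term on the right is at most $\Theta_n/L$. Together with \eqref{H1} this gives $\iint\zeta p(\vr)\one_{\vr\ge\vr_2}\le\Theta_n/L$. Here $\Theta_n$ does not depend on $L$, and the claim follows.
\end{proof}

By Lemma \ref{l:equi} and the Borel--Cantelli argument, there are numbers $L_j\to\infty$, depending on $J$ and $Q'$, such that
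\begin{equation}\label{t3}
\sup_j\,2^j\int_I\!\int_{Q'}p(\vr_n)\one_{p(\vr_n)>L_j}\dx\dt\le\Theta_n .
\end{equation}

\subsection{Limit process}

The laws of $\mathbf X_n$ are tight on $\cT$. Indeed, \eqref{t1} bounds $\vr_n,\vm_n,\vu_n$ on $I$ in the relevant norms, and the law of $W_n$ on $I$ does not depend on $n$. The continuity equation gives weak equicontinuity of $\vr_n$. For $\vm_n$ this follows from the momentum equation, where we use \eqref{t3} for the pressure and Kolmogorov's criterion for the stochastic integral. By the Arzel\`a--Ascoli theorem, these bounds for all $J$ determine compact subsets of $\cT$. The finitely many indices omitted for each $J$ do not affect tightness.

Let $T$ be smooth, concave and non--decreasing, with $T(z)=z$ on $[0,1]$ and $T$ constant on $[3,\infty)$. Put $T_k(z)=kT(z/k)$. Consider the left--hand sides of \eqref{t1}, \eqref{t2}, \eqref{t3} for all $J$, all $b=T_k$, a countable family of $\zeta$ that is dense in $C_c(Q)$, and an exhausting sequence of sets $Q'$ (or $Q'=Q$ in case (P)). We set them equal to zero if $T_n\le J+1$. These are countably many measurable functions of $\mathbf X_n$, and each of them is tight.

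We use Jakubowski's theorem \cite{Jak}: on a space whose points are separated by countably many continuous functions, every tight sequence has a subsequence with almost surely convergent copies on a common probability space. We apply it to $\mathbf X_n$ together with the above variables. Keeping the notation, we have almost surely
\[
\mathbf X_n\to\mathbf X=[\vr,\vm,\vu,W]\quad\text{in }\cT,
\]
and each of the left--hand sides of \eqref{t1}, \eqref{t2}, \eqref{t3} is bounded in $n$. The copies are solutions on $[-T_n,\infty)$ for their canonical filtrations, because this property depends only on the law \cite[Theorem 2.9.1]{Book}.

By the compact embedding $L^{q'}\subset W^{-1,2}$, both $\vr_n$ and $\vm_n$ converge in $C(I;W^{-1,2})$. As $\vu_n$ converges weakly in $L^2(I;W^{1,2}_0)$, it follows that
\begin{equation}\label{kin}
\vm=\vr\vu,\qquad\int_I\!\int_Q\vr_n|\vu_n|^2\dx\dt\to\int_I\!\int_Q\vr|\vu|^2\dx\dt .
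\end{equation}
In particular, $(\vr,\vu)$ solves the continuity equation.

\subsection{Asymptotic compactness of densities}

We fix a sample point for which the above holds and show that $\vr_n\to\vr$ in measure. The argument is deterministic, so we may pass to further subsequences. Let $\langle\cdot\rangle$ denote the average, in a variable $y$, with respect to the Young measure of $\vr_n$. By \eqref{t1}, this measure is carried by $[0,\Ov\vr)$. A bar denotes a weak limit. By \eqref{t3}, the limits of $p(\vr_n)$ and $p(\vr_n)T_k(\vr_n)$ in $L^1_{\rm loc}$ are $\langle p\rangle$ and $\langle pT_k\rangle$. Write $z_k=\langle T_k\rangle$. By \eqref{ren} and the Arzel\`a--Ascoli theorem, $T_k(\vr_n)\to z_k$ in $C(I;W^{-1,2})$.

\emph{Step 1: Effective viscous flux.} For fixed $\ep$, the functions $\eta_\ep*(\zeta T_k(\vr_n))$ converge uniformly. Letting $n\to\infty$ in \eqref{t2}, we obtain
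\[
\Big|\int_{-J}^t\!\int_Q\Big(\zeta\,\Ov{G\,T_k}-\Ov G\;\eta_{2^{-j}}*(\zeta z_k)\Big)\dx\,\D\tau\Big|\le c\,2^{-js/2}.
\]
Now let $j\to\infty$. Since $t$ and $\zeta$ are arbitrary, we arrive at Lions' identity
\begin{equation}\label{lions}
\langle pT_k\rangle-\langle p\rangle z_k=\nu\big(\Ov{T_k\Div\vu}-z_k\Div\vu\big)\quad\text{a.e. in }\R\times Q .
\end{equation}

\emph{Step 2: Bound on oscillations.} This step and the next follow Feireisl \cite{F01}. Let $O_k=\langle|T_k(y)-T_k(\vr)|^{\gamma+1}\rangle$. As $y^\gamma$ is convex and $T_k$ is concave and $1$-Lipschitz,
\[
O_k\le\big\langle(y^\gamma-\vr^\gamma)(T_k(y)-T_k(\vr))\big\rangle\le\langle y^\gamma T_k\rangle-\langle y^\gamma\rangle z_k .
\]
The functions $p(y)-ay^\gamma/\gamma$ and $T_k$ are non--decreasing, so their covariance is non--negative. Hence \eqref{lions} gives
\begin{equation}\label{Ok}
\frac a{\gamma\nu}\,O_k\le\Ov{T_k\Div\vu}-z_k\Div\vu .
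\end{equation}
The integral of the right--hand side over $I\times Q$ equals
\[
\lim_n\iint(T_k(\vr_n)-z_k)\Div\vu_n\le c\Big(\iint\langle|T_k-z_k|^2\rangle\Big)^{1/2}\le c\Big(\iint O_k\Big)^{1/(\gamma+1)}.
\]
Thus $\sup_k\iint O_k<\infty$. The difference $T_k(\vr)-z_k$ is therefore bounded in $L^{\gamma+1}(I\times Q)$. Both $T_k(\vr)$ and $z_k$ tend to $\vr$ in $L^1$, so
\begin{equation}\label{L2}
T_k(\vr)-z_k\to0\quad\text{in }L^2(I\times Q).
\end{equation}

\emph{Step 3: The limit is renormalized.} Passing to the limit in \eqref{ren} gives
\[
\partial_tz_k+\Div(z_k\vu)=h_k:=\Ov{(T_k(\vr)-\vr T_k'(\vr))\Div\vu}\quad\text{in }\mathcal D'(\R\times\R^d).
\]
Since $z_k$ is bounded and $\vu\in L^2_{\rm loc}W^{1,2}$, the commutator lemma of DiPerna and Lions \cite{DL} yields
\[
\partial_tb(z_k)+\Div(b(z_k)\vu)+\big(z_kb'(z_k)-b(z_k)\big)\Div\vu=b'(z_k)h_k .
\]
Suppose that $b'=0$ on $[L,\infty)$. Then
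\[
\|b'(z_k)h_k\|_{L^1(I\times Q)}\le c\limsup_n\|T_k(\vr_n)\one_{\vr_n\ge k}\one_{z_k\le L}\|_{L^2(I\times Q)} .
\]
As $n\to\infty$, the function inside the last norm is $O(k^{1-\gamma})$ in $L^1$. By Step 2 it is bounded in $L^{\gamma+1}$ uniformly in $k$. By interpolation, the right--hand side tends to zero as $k\to\infty$. Hence $(\vr,\vu)$ satisfies \eqref{ren}.

\emph{Step 4: Damping.} Let $\mathsf L_k(z)=z\int_1^zT_k(y)y^{-2}\dy$, so that $z\mathsf L_k'-\mathsf L_k=T_k$. For large $z$ this function is affine. It can be used in \eqref{ren}, after replacing $z$ by $z+\ep$ and letting $\ep\to0$. We take test functions independent of $x$, for both $\vr_n$ and $\vr$. By \eqref{Ok},
\[
\frac{\D}{\D t}\int_Q\big(\langle\mathsf L_k\rangle-\mathsf L_k(\vr)\big)\dx+\frac a{\gamma\nu}\int_QO_k\dx\le\int_Q(T_k(\vr)-z_k)\Div\vu\dx
\]
in $\mathcal D'(\R)$. Note that $0\le z\log z-\mathsf L_k(z)\le\one_{z>k}\,z\log z$. Let $k\to\infty$, using \eqref{L2} and Fatou's lemma. For the defect
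\[
\Psi(t)=\int_Q\big(\langle y\log y\rangle-\vr\log\vr\big)\dx\ge0
\]
we get
\[
\Psi'+\frac a{\gamma\nu}\int_Q\langle|y-\vr|^{\gamma+1}\rangle\dx\le0 .
\]
Where $\vr=0$, the Young measure is the Dirac mass at zero. Where $\vr>0$, Jensen's inequality for the probability measure weighted by $y/\vr$ and the bound $\log(1+\tau^2)\le\tau$ give
\[
\Big\langle y\log\frac y\vr\Big\rangle\le\vr\log\frac{\langle y^2\rangle}{\vr^2}\le\langle|y-\vr|^2\rangle^{1/2}.
\]
By H\"older's inequality we conclude that
\[
\Psi'+c\,\Psi^{\gamma+1}\le0\quad\text{in }\mathcal D'(\R),\qquad c=\frac a{\gamma\nu|Q|^\gamma}.
\]
The constant does not depend on the energy, so no bound as $t\to-\infty$ is needed. Indeed, every mollification of $\Psi$ satisfies the same inequality, and it would blow up in finite backward time if it were positive somewhere. Thus $\Psi=0$. By strict convexity the Young measure is a Dirac mass, and $\vr_n\to\vr$ in measure. As the limit is identified, the whole sequence converges.

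\subsection{Identification of the limit}

Almost surely, $\vr_n\to\vr$ in $L^1(I\times Q)$, and $p(\vr_n)\to p(\vr)$ in $L^1(I\times Q')$ by \eqref{t3}. The sequence $P(\vr_n)$ is equi--integrable on all of $I\times Q$. This follows from \eqref{PP}, combined with \eqref{t3} in case (P) and with \eqref{t1} in case (H). Next, $\sqrt{\vr_n}\vu_n\to\sqrt\vr\vu$ weakly in $L^2(I\times Q)$, and by \eqref{kin} the convergence is strong. Hence $E(\vr_n,\vm_n)\to E(\vr,\vm)$ in $L^1(I\times Q)$, and $\vu_n\to\vu$ in measure on $\{\vr>0\}$. Vitali's theorem now gives
\begin{equation}\label{vit}
\vr_nf(x,\vr_n,\vu_n)\to\vr f(x,\vr,\vu)\quad\text{in }L^1(I\times Q)
\end{equation}
for every continuous $f$ with $|f|\lesssim1+|\vu|^2$. This covers the convective term and all the forcing terms in (c) and (d). The integrands of the stochastic integrals in (c) and (d) converge in $L^2(I;\ell^2)$, because their $k$-th components converge by \eqref{vit} and are bounded by $cf_k\sup_Ie_n$.

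Let $(\mf_t)$ be the usual augmentation of the filtration generated by $\vr,\vm,\vu$ and the increments of $W$ up to time $t$. Independence of the future increments of $W_n$ from the past is preserved under convergence in law, so $W$ is an $(\mf_t)$-Wiener process. We now use \cite[Lemma 2.1]{DGT}: if Wiener processes converge in $C(I;\mathfrak U_0)$ and their adapted integrands converge in $L^2(I;\ell^2)$, both in probability, then the It\^o integrals converge in $L^2(I)$ in probability. This gives (c). It also gives (d), since the viscous dissipation is weakly lower semicontinuous. Property (a) follows from \eqref{t1}, and (b) was shown above. So $\mathbf X$ is an entire solution, and Theorem \ref{thm:comp} is proved.

\section{Construction of stationary solutions}\label{s:stat}

We prove Theorem \ref{thm:main}. For $T\ge1$ put $\nu_T=\frac1T\int_0^T\cL[\cS_t\mathbf X]\dt$. Let $U_T$ be uniformly distributed on $[\sqrt T,T+\sqrt T]$ and independent of the given stochastic basis, and let $\mathbf X_T=\cS_{U_T}\mathbf X$. In total variation,
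\begin{equation}\label{tv}
\|\cL[\mathbf X_T]-\nu_T\|\le\frac2{\sqrt T},\qquad\|\nu_T\circ\cS_\tau^{-1}-\nu_T\|\le\frac{2|\tau|}T .
\end{equation}

Enlarge $\mf_0$ by $U_T$. Then $\mathbf X$ is still a solution, and $U_T+t$ is a stopping time for every $t\ge-\sqrt T$. Hence $\mathbf X_T$ is a dissipative martingale solution on $[-\sqrt T,\infty)$ for the filtration $(\mf_{U_T+t})$. Its initial energy is $\cE(U_T-\sqrt T)$, and these variables form a tight family by Theorem \ref{thm:bound}.

By Theorem \ref{thm:comp}, every sequence of times tending to infinity has a subsequence $T_n$ such that $\mathbf X_{T_n}$ converges in law to an entire solution $\tilde{\mathbf X}$. The first bound in \eqref{tv} shows that $\nu_{T_n}\to\cL[\tilde{\mathbf X}]$ narrowly. The second bound and the continuity of $\cS_\tau$ show that $\tilde{\mathbf X}$ is stationary.

Finally, let $M\le\Ov M$ almost surely. For each $L$, \eqref{bound} and dominated convergence give $\limsup_{t\to\infty}\E[\min\{\cE(t)^m,L\}]\le c_m$. The energies converge strongly in Theorem \ref{thm:comp}, so
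\[
\int_0^1\E[\min\{\tilde\cE(t)^m,L\}]\dt\le c_m .
\]
By stationarity, the integrand does not depend on $t$. Letting $L\to\infty$ completes the proof.

\section{Limits of the result}\label{s:rem}

One might hope that the whole family $\nu_T$ converges. Under the present hypotheses, and under those of \cite{BFH}, this is false.

\begin{Proposition}
Let $d=3$ and $\vF_k=0$. For any $Q$ and $p$ there are a bounded continuous force $\vg(x,\vu)$ and a smooth solution for which $\nu_T$ has no narrow limit as $T\to\infty$.
\end{Proposition}

\begin{proof}
We use Bowen's heteroclinic attractor, see Takens \cite{Takens}. It provides a smooth vector field $V$ on $\R^2$, a bounded trajectory $\alpha'=V(\alpha)$, and a bounded continuous function $f$ such that $\frac1T\int_0^Tf(\alpha(t))\dt$ does not converge.

Choose cylindrical coordinates $(r,\phi,z)$ and $0<\ep<r_*$ such that the solid torus $\{\psi\le\ep^2\}$, $\psi=(r-r_*)^2+z^2$, lies in $Q$. Let $\omega\ge0$ be smooth and positive exactly on $(\ep^2/4,\ep^2)$. The fields
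\[
\vw_1=\omega(\psi)\,\mathbf e_\phi,\qquad\vw_2=\omega(\psi)\,\nabla\psi\times\nabla\phi
\]
are smooth, solenoidal and pointwise orthogonal. Both are non--zero on $\mathcal O=\{\omega(\psi)>0\}$, and both vanish with all derivatives outside $\mathcal O$. For $\alpha\in\R^2$ write $\vw_\alpha=\alpha_1\vw_1+\alpha_2\vw_2$. Fix a constant $\vr_0\in(0,\Ov\vr)$ and set
\[
\mathbf R(x,\alpha)=\vw_{V(\alpha)}+\vw_\alpha\cdot\nabla\vw_\alpha-\vr_0^{-1}\mu\Delta\vw_\alpha .
\]
Let $\Pi$ be the projection onto a closed disc containing the trajectory. Define $\vg=0$ for $x\notin\mathcal O$, and
\[
\vg(x,\vu)=\mathbf R\Big(x,\Pi\Big(\frac{\vu\cdot\vw_1}{|\vw_1|^2},\frac{\vu\cdot\vw_2}{|\vw_2|^2}\Big)\Big)\quad\text{for }x\in\mathcal O .
\]
This function is bounded. It is continuous because $\mathbf R(x,\alpha)\to0$ as $x\to\partial\mathcal O$, uniformly for $\alpha$ in the disc. The pair $\vr=\vr_0$, $\vu=\vw_{\alpha(t)}$ solves \eqref{E1}--\eqref{E3}. Since
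\[
\alpha_i(t)=\frac{\int_Q\vm(t)\cdot\vw_i\dx}{\vr_0\|\vw_i\|_{L^2}^2},
\]
the quantity $f(\alpha(t))$ is a bounded continuous functional of $\cS_t\mathbf X$. Its averages do not converge.
\end{proof}

We close with the questions that our method leaves open. The most desirable statement would allow every $\sigma<1$ and every Lipschitz domain also for the isentropic law in three dimensions. We have neither a proof nor a counterexample. In particular, a general bounded force in a Lipschitz domain is covered only for $\gamma>5/3$, because Proposition \ref{p:mor} uses two derivatives of the distance function. Singular pressures with $\beta<2$ are not covered, and \eqref{bound} does not give the exponential rate stated in \cite{BFH} for the hard sphere law.

All our results concern given solutions, and we prove no new existence theorem. Recent preprints construct deterministic solutions for $\gamma>4/3$ on the torus \cite{HPZ} and for $\gamma>9/8$ in $\R^3$ \cite{LZ}. We do not know whether Theorem \ref{thm:main} extends to $\gamma\le3/2$ in three dimensions.

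\end{document}
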